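# Sequential implementation without commitment: a complete characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salcedo (2013) proved that the outcomes which are Nash implementable without contracts, transfers or repetition are the interdependent-choice equilibria. He left open the corresponding problem for sequential equilibrium. This paper solves it for every finite environment. With three or more players, or if Nature may tremble, the sequentially implementable outcomes are the interdependent-choice equilibria whose threats survive an explicit elimination procedure. With two players and a Nature that cannot tremble, the credible threats depend on the payoffs being implemented, and the implementable set can be smaller and need not be closed. In every case implementability can be decided in polynomial time.

**Keywords:** Interdependent choices · Sequential equilibrium · Mediation · Codominated actions

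**JEL classification:** C72 · D82

&nbsp;

Suppose that we know the actions and preferences of some agents, but not the order in which they act, what they observe, or what they say to each other. Each agent acts once, and no promise can be enforced. Which outcomes are possible?

Salcedo (2013) answers this question for Nash equilibrium. His main theorem says that it is enough to consider a mediator who visits the players in a secret order, recommends actions, and tells later movers to punish earlier deviations. The resulting outcomes are the *interdependent-choice equilibria* (ICE).

Nash equilibrium does not ask whether anyone would carry out those punishments, which matters in a theory without commitment. For sequential equilibrium, Salcedo gives a sufficient condition, a different necessary condition, and a characterization for generic $2\times2$ environments. He leaves open the problem of a tractable characterization in general.

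I give such a characterization, for any number of players and with no assumption on payoffs. The answer depends on a modelling convention. Kreps and Wilson (1982) require every chance move to have positive probability. Salcedo also allows *null* chance moves, which a surprised player may blame for what he sees. Both conventions are treated here.

Theorem 1 covers null chance moves, and either convention with at least three players. It identifies a set $A^*$ of credible threats such that the implementable outcomes are exactly the ICE with respect to $A^*$. Theorem 2 covers the remaining case, two players under the convention of Kreps and Wilson. There a surprised player can blame only his opponent. The opponent knows his own mistakes, and he could make them on purpose. Each of these facts removes threats, and the theorem says exactly which ones remain. Theorem 3 shows that both characterizations can be evaluated in polynomial time.

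## 1. Motivating example: a threat that must be paid for

Consider the following payoffs, where player 1 chooses the row.

| | L | R |
|---|---|---|
| **U** | 2, 4 | 4, 3 |
| **D** | 3, 1 | 0, 0 |

The outcome (U, L) is an ICE: player 1 moves first, and player 2 answers D with R. Although R is strictly dominated, player 2 is willing to play it if he thinks that he is the first mover, and that R will be answered by U and L by D. A null chance move can supply that belief.

Without null chance moves, no mechanism implements (U, L) in sequential equilibrium. To deter D, player 2 must perform R at some information set that his own strategy allows him to reach. He can secure 1 with L, so he must think it possible there that the outcome will be (U, R). Hence some play ending in (U, R) requires no mistake by player 2 or by Nature. Player 1 can follow that play for as long as possible, and perform U in any event. He then gets at least 2 for sure and 4 with positive probability, which is a profitable deviation.

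In contrast, $(1-\epsilon)(\mathrm U,\mathrm L)+\epsilon(\mathrm U,\mathrm R)$ is implementable for every $\epsilon\in(0,1]$ (see §4.2). The threat R is thus available only if player 1 is given more than 2.

## 2. Plans, obedience and implementation

An environment consists of players $I=\{1,\dots,n\}$ with $n\ge2$, finite action sets $A_i$ with at least two elements, and payoffs $u_i:A\to\mathbb R$, where $A=\prod_iA_i$. An *outcome* is a distribution $\alpha\in\Delta(A)$, with expected payoffs $u_i(\alpha)$.

I regard the action sets as disjoint, and write $\mathbf A=\bigcup_iA_i$ and $M=|\mathbf A|$. For $B\subseteq\mathbf A$, let $B_i=B\cap A_i$. The set of actions performed with positive probability under $\alpha$ is $\operatorname{supp}\alpha\subseteq\mathbf A$.

### 2.1 Interdependent-choice equilibrium

A *plan* $\pi=(a,s)$ consists of a profile $a\in A$ and a nonempty ordered list $s$ of distinct players. The unlisted players have already acted, possibly by mistake. The listed players are to be visited in order. The plan *recommends* $a_i$ for each listed $i$, and it is *complete* if it lists everybody.

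Let $J$ be the set of players listed after $i$. Given threats $B\subseteq\mathbf A$, the gain of a listed player $i$ from obeying instead of playing $a_i'$ is

$$
g_i(\pi,a_i'\mid B)=u_i(a)-\min_{b\in\prod_{j\in J}B_j}u_i\big(a_i',\,b,\,a_{I\setminus(J\cup\{i\})}\big).\tag{1}
$$

If $i$ is last, this is $u_i(a)-u_i(a_i',a_{-i})$. If $B_j$ is empty for some $j\in J$, it is $-\infty$.

A *weighting* $\gamma$ is a nonnegative function on plans. It recommends the actions recommended by plans in its support. It is *$B$-obedient at $a_i$* if

$$
\sum_{\pi\in\operatorname{supp}\gamma\ \text{recommending}\ a_i}\gamma(\pi)\,g_i(\pi,a_i'\mid B)\ge0\qquad\text{for all }a_i'\ne a_i.\tag{2}
$$

It is *$B$-obedient outside $F$* if (2) holds at every action not in $F$, and *$B$-obedient* if (2) holds at every action. Obedience is preserved by adding weightings and by enlarging $B$.

**Definition 1** (Salcedo). An outcome $\alpha$ belongs to $\mathrm{ICE}(B)$ if it is induced by a probability weighting of complete plans that is $(B\cup\operatorname{supp}\alpha)$-obedient.

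Let $Q(B)=\{\alpha\in\mathrm{ICE}(B):\operatorname{supp}\alpha\subseteq B\}$. This set is a polytope, because it is the projection of a bounded set defined by finitely many linear inequalities.

### 2.2 Sequential implementation

An *extensive form mechanism* is a finite game with perfect recall in which, along every play, each player knowingly performs one of his actions at a moment when all of them are available. Payoffs depend only on the actions performed. Any amount of communication and randomization is allowed. This is Salcedo's class of mechanisms, and Appendix A defines it formally.

**Definition 2.** An outcome is *sequentially implementable* if it is induced by a sequential equilibrium of some mechanism, which may have null chance moves. It is *KW-implementable* if the mechanism can be chosen so that all chance moves have positive probability.

### 2.3 Comparison with earlier work

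Salcedo (2013) shows that the Nash implementable outcomes form $\mathrm{ICE}(\mathbf A)$. His sufficient condition for sequential implementation admits two kinds of threats: best responses to some belief, and actions played on the path of an ICE that itself uses only threats of these two kinds. His necessary condition characterizes the weaker notion of quasi-sequential implementation, and he shows by example that it is not sufficient.

Doval and Ely (2020) characterize the equilibrium outcomes across extensive forms under incomplete information, and study the restrictions added by perfect Bayesian equilibrium. I know of no earlier exact characterization for sequential equilibrium beyond the $2\times2$ case.

When the order of moves is fixed, the relevant tool is the notion of codominated actions, due to Myerson (1986). Sugaya and Wolitzky (2021) show that it characterizes sequential equilibrium outcomes in multistage games with a mediator. Makris and Renou (2023) vary the information in such games. Section 3 adapts Myerson's idea, including his layers of beliefs. Since there is no fixed last mover here, backward induction over stages is replaced by a fixed point.

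Gerardi and Myerson (2007) show, for static Bayesian games, that trembles by the mediator matter with two players but not with three. The same division appears here, and the use of players' unexpected messages in place of such trembles comes from this literature. The two-player conditions of Section 4 are, to my knowledge, new.

## 3. Credible threats

A recommendation needs to be justified only in the most likely circumstances in which it is received. Once justified, it can be used freely in infinitely less likely circumstances, where it may help to justify other recommendations. Accordingly, for $F,B\subseteq\mathbf A$, let

$$
\Phi(F,B)=\{\text{actions recommended by some weighting that is $B$-obedient outside }F\}.
$$

This set increases with both arguments. By adding weightings, a single one can be made to recommend all of it.

Starting from $F_0=\emptyset$, let $F_\ell=\Phi(F_{\ell-1},B)$. The sequence increases, and it is constant from $\ell=M$ on. Call its limit $\Lambda(B)$. These are the actions that can be justified, layer by layer, when threats in $B$ are taken for granted.

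**Definition 3.** The set $A^*$ of *credible* actions is the largest $B\subseteq\mathbf A$ such that $B\subseteq\Lambda(B)$.

Since $\Lambda$ is monotone, $A^*$ exists, satisfies $A^*=\Lambda(A^*)$, and is reached by applying $\Lambda$ to $\mathbf A$ at most $M$ times. Plans that list one player show that every $\Phi(F,B)$, and hence $A^*$, contains all best responses to beliefs over $A_{-i}$.

**Theorem 1.** *In every environment, the set of sequentially implementable outcomes is $\mathrm{ICE}(A^*)$, and it equals the polytope $Q(A^*)$. If $n\ge3$, this is also the set of KW-implementable outcomes.*

There is a dual description. Call $C\subseteq\mathbf A$ *codominated given $B$* if there are numbers $\lambda(a_i,a_i')\ge0$ such that every plan $\pi=(a,s)$ recommending some action in $C$ satisfies

$$
\sum_{i\in s:\ a_i\in C}\ \sum_{a_i'\neq a_i}\lambda(a_i,a_i')\,g_i(\pi,a_i'\mid B)<0.
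$$

**Proposition 1.** *If every $B_i$ is nonempty, $\mathbf A\setminus\Lambda(B)$ is the largest set that is codominated given $B$. Thus $A^*$ results from the iterated removal of codominated sets.*

The threats in Salcedo's sufficient condition form a set with $B\subseteq\Phi(\emptyset,B)$, so they use only one layer. Further layers make a difference.

**Example 1.** Consider the following payoffs.

| | L | N | R |
|---|---|---|---|
| **U** | 3, 3 | 2, 4 | 4, 0 |
| **P** | 1, 2 | 1, 1 | 3, 0 |
| **D** | 0, 1 | 0, 1 | 0, 2 |

No weighting that recommends D is obedient at D. The actions U, L, N and R are best responses, so they belong to the first layer. The plan in which P is followed by R then justifies P. Hence $A^*=\mathbf A\setminus\{\mathrm D\}$. The outcome (U, L) is sequentially implementable: player 2 moves first, and deviations are punished by P.

On the other hand, no ICE plays D. Hence none plays R, and hence none plays P. Since P is also strictly dominated, Salcedo's sufficient condition does not admit it as a threat, and yields only (U, N).

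## 4. Two players without null chance moves

Let $n=2$ and $\{i,j\}=\{1,2\}$. I first determine what a player can be persuaded to do after mistakes of his own. I then determine what he can be persuaded to do when he has made none. Only actions of the second kind can deter deviations from the equilibrium path.

### 4.1 Players know their own mistakes

Without null chance moves, the unlikelihood of a history has two coordinates. A row $r$ measures the mistakes of player 1, and a column $c$ measures those of player 2. Player 1 knows the row, and believes in the first column compatible with what he has seen. Player 2 reasons symmetrically.

An *array* of size $N$ is a family of sets $C^{rc}\subseteq\mathbf A$, for $1\le r,c\le N$. The actions already justified at cell $(r,c)$, and the threats available there, are

$$
F^{rc}=\bigcup_{c'<c}C_1^{rc'}\cup\bigcup_{r'<r}C_2^{r'c},
\qquad
B^{rc}=\bigcup_{c'}C_1^{rc'}\cup\bigcup_{r'}C_2^{r'c}.
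$$

**Definition 4.** An array is *self-supporting* if $C^{rc}\subseteq\Phi(F^{rc},B^{rc})$ at every cell. The set $A^\circ$ consists of the actions that appear in some self-supporting array.

By monotonicity, there is a largest self-supporting array of each size, and it satisfies these inclusions with equality. One size is enough.

**Proposition 2.** *The largest self-supporting array of size $2M$ has $C^{2M,2M}=A^\circ$.*

### 4.2 Mistakes can be made on purpose

Suppose that $j$ has made no mistake. Every scenario that $j$ considers possible is then one that $i$ could bring about alone, so it must not tempt $i$. Call a weighting *$v$-safe against $i$* if every plan in its support lists $j$, and:

1. $\sum_{\pi=(a,s)\text{ complete}}\gamma(\pi)\,(u_i(a)-v)\le0$;
2. $u_i(a)\le v$ for each plan $(a,s)$ in its support that lists only $j$.

For $F,Y\subseteq A_j$, let $\Phi_j^v(F,Y)$ be the set of actions of $j$ recommended by some weighting that is $v$-safe against $i$ and $(A_i^\circ\cup Y)$-obedient outside $F$. Note that obedience is required at all actions of $i$.

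As before, let $\Lambda_j^v(Y)$ be the limit of $F_0=\emptyset$, $F_\ell=\Phi_j^v(F_{\ell-1},Y)$. Let $Y_j(v)$ be the largest $Y\subseteq A_j$ with $Y\subseteq\Lambda_j^v(Y)$. It is a fixed point of $\Lambda_j^v$, and it increases with $v$.

**Theorem 2.** *In every two-player environment, an outcome $\alpha$ is KW-implementable if and only if*

$$
\alpha\in\mathrm{ICE}\big(Y_1(u_2(\alpha))\cup Y_2(u_1(\alpha))\big).
$$

In the game of Section 1, the plan with profile (D, L) that lists only player 1 shows that $\mathrm D\in Y_1(v)$ for $v\ge1$. Put weight $1-\epsilon$ on (U, L) with player 1 first, and weight $\epsilon>0$ on (U, R) with player 2 first. Now R is in the support, so Theorem 2 implements this outcome. Its limit is not KW-implementable. The KW-implementable set therefore need not be closed, and Salcedo's $2\times2$ characterization, which admits (U, L), requires null chance moves.

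The two conventions can differ by more than boundary points. In Example 1, D never enters the layers defining $\Lambda_1^v$. Obedience of player 2 then rules out recommending R, so P never enters either. The only KW-implementable outcome is (U, N), while (U, L) is sequentially implementable. Both conclusions survive small changes in payoffs.

The next example shows that $A^\circ$ cannot be replaced by $A^*$ in the definition of $Y_j$.

**Example 2.** Consider the following payoffs.

| | L | N | W | Z |
|---|---|---|---|---|
| **T** | 4, 4 | 4, 1 | 3, 3 | 1, 0 |
| **H** | 3, 4 | 3, 1 | 2, 3 | 0, 0 |
| **X** | 1, 1 | 1, 4 | 1, 0 | 0, 3 |

Here $A^*=\mathbf A$. The actions T, L and N are best responses. Next, H and X are justified when followed by L, and W when followed by T. Finally, Z is justified when followed by X.

The gain from X relative to T is never positive. It is negative if player 1 moves last, or if Z is not a threat. Obedience at Z, relative to N, requires a plan in which Z is followed by X. So justifying X requires Z as a threat, and justifying Z requires that X be already justified.

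Suppose that a self-supporting array contains X, and take the first column that does. That column must contain Z. Its first cell containing Z requires X in an earlier column, a contradiction. Hence $\mathrm X\notin A^\circ$.

Without the threat X, the action W cannot be justified against L. Nor can Z enter $Y_2(v)$, since obedience at X is required there. Thus $Y_2(v)\subseteq\{\mathrm L,\mathrm N\}$, and (H, L) is not KW-implementable. With $A^*$ in place of $A^\circ$, the plan in which W is followed by T would put W in $Y_2(3)$, and (H, L) would pass the test.

## 5. Computation

Let the environment be given by its table of rational payoffs. The number of players is not fixed.

**Theorem 3.** *For each of the two notions of implementation:*

1. *Whether a given rational outcome is implementable can be decided in polynomial time.*
2. *One can compute in polynomial time a set $B$ such that the implementable set is contained in the polytope $Q(B)$ and contains its relative interior.*
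3. *The supremum of a rational linear objective over the implementable outcomes can be computed in polynomial time.*

## 6. Summary and discussion

In every case, an outcome $\alpha$ is implementable exactly when it is an ICE with respect to the threats shown below.

| Equilibrium notion | Threats |
|---|---|
| Nash (Salcedo) | $\mathbf A$ |
| Sequential, with null chance moves or $n\ge3$ | $A^*$ |
| Sequential, with $n=2$ and no null chance moves | $Y_1(u_2(\alpha))\cup Y_2(u_1(\alpha))$ |

### 6.1 Incomplete information

Theorem 1 extends to payoffs $u_i(\omega,a)$, where a state $\omega$ is drawn at the root from a finite set with a full-support prior, and the mechanism controls what players learn about it. Add a state to each plan, and require outcomes to have the prior as their marginal. The necessity proof is unchanged.

In Lemma 2 below, only hidden blocks are needed, and three changes suffice. Run each protocol only in the state of its plan, dividing its probability by the prior probability of that state. Draw default plans conditionally on the state. Reveal the state in open calls. The probabilities in (6), and hence the incentives, are then as before.

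### 6.2 Limitations

Theorem 2 is proved only for complete information. All results concern finite mechanisms, as in Salcedo's definition. Example 2 uses finiteness when it selects a first column.

## Appendix A. Mechanisms and equilibria

A mechanism is a finite extensive form game with perfect recall in which some moves of each player $i$ are *labelled* by actions in $A_i$. Three conditions are required.

1. The label of a move is the same throughout its information set.
2. Every play contains exactly one labelled move of each player, and payoffs are given by $u$ at the profile of labels.
3. An information set of $i$ with a labelled move has, for each $a_i\in A_i$, a move labelled $a_i$.

An information set may have both labelled and unlabelled moves, and several moves may share a label. A player *acts* when he makes his labelled move.

This agrees with Salcedo's definition. In his mechanisms, label each pivotal move by the action it represents. A player makes only one such move per play, since his action is determined afterwards. Conversely, under conditions 1–3 a player's action is determined exactly when he makes a labelled move, so these are the pivotal moves.

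A sequential equilibrium $(\sigma,\psi)$ consists of behavior strategies and beliefs such that each strategy is optimal from each of its information sets. Here $\sigma$ includes Nature's given probabilities. The beliefs must be the limit of the Bayesian beliefs along some sequence $\sigma^t\to\sigma$ in which all moves, including Nature's, have positive probability. A move is *null* if it has probability zero under $\sigma$.

## Appendix B. Proofs

### B.1 Codominance and arrays

**Proof of Proposition 1.** Fix $C$. Plans that recommend no action in $C$ do not enter (2) at actions in $C$. So $\Phi(\mathbf A\setminus C,B)$ is disjoint from $C$ if and only if no nonzero weighting of the other plans satisfies (2) at all actions in $C$.

For a real matrix $G$, there is no nonzero $\gamma\ge0$ with $G\gamma\ge0$ if and only if some $\lambda\ge0$ makes every coordinate of $\lambda^{\top}G$ negative (Ville's theorem). The condition above therefore says that $C$ is codominated. Finally, by monotonicity, $\Lambda(B)$ is the least set $F$ with $\Phi(F,B)\subseteq F$. ∎

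The next argument is modelled on finite-memory strategies for games with Streett winning conditions (see Dziembowski et al., 1997). It uses no result from that theory.

**Proof of Proposition 2.** Take any self-supporting array, and let $D$ be the set of actions in it. It suffices to construct a self-supporting array of size $2M$ whose last cell is $D$.

For $x\in D$, select two cells containing $x$. Its *1-cell* minimizes the column and then the row. Its *2-cell* minimizes the row and then the column. Form a directed graph on $D\times\{1,2\}$, and call the second coordinate the *mode*. If $(r,c)$ is the $\theta$-cell of $x$, draw from $(x,\theta)$:

- an $f_i$-edge to $(y,\theta)$ for each $y\in F_i^{rc}$;
- a $b_i$-edge for each $y\in B_i^{rc}$, leading to $(y,\theta)$ if $i\ne\theta$ and to $(y,3-\theta)$ if $i=\theta$.

I claim that a closed walk with an $f_i$-edge has a $b_i$-edge. If the walk changes mode, it has both $b_1$- and $b_2$-edges. Suppose that it stays in mode 1, so that it has no $b_1$-edge. The column of the 1-cell falls along $f_1$-edges and does not rise along $f_2$- or $b_2$-edges. So the walk has no $f_1$-edge. If it had no $b_2$-edge either, the pair (column, row) would fall lexicographically at every step, which is impossible. Mode 2 is symmetric.

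Let $h_i(x,\theta)$ be the largest number of $f_i$-edges on a walk from $(x,\theta)$ without $b_i$-edges. There are at most $2M$ vertices, so the claim gives $h_i<2M$. For $r,c\le2M$, put $x$ in $\hat C^{rc}$ if, for some $\theta$,

$$h_2(x,\theta)<r\quad\text{and}\quad h_1(x,\theta)<c.$$

Take such a vertex $(x,\theta)$. Along an $f_1$-edge from it, $h_1$ falls and $h_2$ does not rise, so the action reached is in $\hat C^{r,c-1}$. Along a $b_1$-edge, $h_2$ does not rise, so the action reached is in $\hat C^{r,2M}$. The other edges are symmetric.

Thus $\hat F^{rc}$ and $\hat B^{rc}$ contain the corresponding sets at the $\theta$-cell of $x$, and $x\in\Phi(\hat F^{rc},\hat B^{rc})$. The new array is self-supporting, and $\hat C^{2M,2M}=D$. ∎

### B.2 Necessity

Fix a sequential equilibrium $(\sigma,\psi)$ of a mechanism, with outcome $\alpha$ and approximating sequence $\sigma^t$. For a play $z$, let $\pi(z)$ be the complete plan that records the actions performed and their order.

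Let $H$ be an information set of $i$, and $m$ a non-null move at $H$ labelled $a_i$. Suppose that $B$ contains every action that an opponent may go on to perform under $\sigma$, after any labelled move at a node in the support of $\psi(\cdot\mid H)$. Then

$$
\sum_{y\in H}\psi(y\mid H)\sum_z\Pr\nolimits_\sigma(z\mid y,m)\,g_i(\pi(z),a_i'\mid B)\ge0\qquad\text{for all }a_i'\neq a_i.\tag{3}
$$

Indeed, $y$ determines who has already acted and how. A move labelled $a_i'$ at $y$, followed by $\sigma$, therefore yields at least the minimum in (1). Such a move exists at $H$, and $m$ is weakly better in expectation.

A *grading* gives each node a grade in a partially ordered set and a weight $w>0$, with two properties.

- **(G1)** A non-null move preserves the grade and multiplies the weight by its probability. A null move strictly raises the grade.
- **(G2)** The nodes of each information set have a least grade, called the grade of the set. Beliefs are concentrated on the nodes of that grade, in proportion to their weights.

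Call a player *active* in $z$ if neither his labelled move nor any later move in $z$ is null. The active players form a final segment of the order of action. If there are any, let $\pi^+(z)$ be $\pi(z)$ with only these players listed. Their gains are the same in both plans.

Let $\gamma^k$ be the weighting obtained by placing weight $w(z)$ on $\pi^+(z)$ for each play $z$ of grade $k$ with an active player. Let $C^k$ be the set of labels of non-null moves at information sets of grade $k$.

**Lemma 1.** *The weighting $\gamma^k$ recommends every action in $C^k$. It is $B$-obedient at $a_i$ provided that:*

1. *every information set with a node of grade $k$ and a non-null move labelled $a_i$ has grade $k$; and*
2. *$B$ contains every action that an opponent may go on to perform under $\sigma$ after a labelled move of $i$ at a node of grade $k$.*

*Proof.* By (G1), the plays of grade $k$ in which $i$ is active and performs $a_i$ are those that pass through a node $y$ of grade $k$, take a non-null move $m$ labelled $a_i$ there, and have no null move afterwards. Such a play has weight $w(y)\sigma(m)\Pr_\sigma(z\mid y,m)$. This proves the first claim. Now group these plays by information set and move. By (G2) and the hypotheses, the sum in (2) is a nonnegative combination of the sums in (3). ∎

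Gradings come from the following *ranking* construction. Let $q^t(x)$ be the product of the $\sigma^t$-probabilities of the moves made by some fixed set of agents on the way to node $x$. Pass to a subsequence along which all ratios $q^t(x)/q^t(x')$ converge in $[0,\infty]$. Group together the nodes whose ratio has a finite positive limit. Number the groups $0,1,\dots$ from the most to the least likely, and let $\rho(x)$ be the number of the group of $x$.

Choose a representative $x_k$ of each group $k$, taking the root for group 0. Set $\kappa(x)=\lim q^t(x)/q^t(x_{\rho(x)})$. A non-null move of one of the chosen agents preserves $\rho$ and multiplies $\kappa$ by its probability. A null move of one of them raises $\rho$. Other moves change neither.

**Proof of necessity in Theorem 1.** Apply the ranking construction to all players and Nature. Then $\rho$ with weight $\kappa$ is a grading. Let $B=\bigcup_kC^k$. Lemma 1 gives

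$$C^k\subseteq\Phi\Big(\bigcup_{k'<k}C^{k'},\,B\Big).$$

By induction, $C^k\subseteq\Lambda(B)$ for all $k$. Hence $B\subseteq A^*$.

Moreover, $\gamma^0$ is the equilibrium distribution of complete plans. It recommends only actions in $C^0$, and it is $B$-obedient by Lemma 1. So $\alpha\in Q(A^*)$. ∎

**Proof of necessity in Theorem 2.** Let $n=2$, and suppose that no chance move is null.

*Step 1: the array.* Apply the ranking construction to each player separately, obtaining $\rho_i$ and $\kappa_i$. Give $x$ the grade $(\rho_1(x),\rho_2(x))$, ordered coordinatewise. Give it the weight $w(x)=p(x)\kappa_1(x)\kappa_2(x)$, where $p(x)>0$ is the product of the chance probabilities leading to $x$. By perfect recall, a player's own factor $q^t$ is constant on each of his information sets. So this is a grading.

Consider the array $(C^{rc})$, indexed from 0 and padded with empty cells to make it square. An information set of player 1 with a node of grade $(r,c)$ has grade $(r,c')$ for some $c'\le c$. If player 1 acts first at such a node and $\sigma$ is followed afterwards, player 2 acts at an information set in column $c$. The symmetric statements also hold.

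By Lemma 1, $\gamma^{rc}$ is therefore $B^{rc}$-obedient outside $F^{rc}$ and recommends all of $C^{rc}$. The array is self-supporting, so all its actions lie in $A^\circ$.

Let $X=\bigcup_cC_1^{0c}$ and $Y=\bigcup_rC_2^{r0}$. The weighting $\gamma^{00}$ shows that $\alpha\in Q(X\cup Y)$. Put $v=u_1(\alpha)$. I will prove that $Y\subseteq Y_2(v)$. Together with the symmetric inclusion, this gives

$$
\alpha\in Q\Big(\big[Y_1(u_2(\alpha))\cup Y_2(u_1(\alpha))\big]\cap A^\circ\Big).\tag{4}
$$

Fix $r$, and let $F=\bigcup_{r'<r}C_2^{r'0}$. It suffices to show that $C_2^{r0}\setminus F\subseteq\Phi_2^v(F,Y)$, because induction on $r$ then gives $Y\subseteq\Lambda_2^v(Y)$. For $r=0$ the weighting $\gamma^{00}$ does this, so let $r\ge1$.

When player 2 follows $\sigma_2$ he performs an action in $Y$, whatever player 1 does. Since player 1 can always perform any given action,

$$
v\ge\max_{a_1}\min_{a_2\in Y}u_1(a_1,a_2).\tag{5}
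$$

*Step 2: deliberate mistakes.* Consider the sequences $e$ of player 1's own information sets and moves that lead from the root to some node, end with a null move, and have $\rho_1=r$. For each $e$, let $s_e$ make the moves of $e$ at the information sets of $e$, and follow $\sigma_1$ elsewhere. Let $\mu_e$ be $\kappa_1(e)$ times the distribution of plays under $(s_e,\sigma_2)$. Since $\sigma$ is a Nash equilibrium,

$$\sum_z\mu_e(z)\,(u_1(z)-v)\le0.$$

A play in the support of $\mu_e$ that contains all of $e$ has grade $(r,0)$ and satisfies $\mu_e(z)=w(z)$. Each play of grade $(r,0)$ arises in this way from exactly one $e$, namely player 1's sequence up to his last null move.

Call a play *fresh* if player 2's action is not in $F$. Under $\mu_e$, all nodes reached before $e$ is completed have grades $(r',0)$ with $r'<r$, and player 2's actions there belong to $F$. So in a fresh play he acts after $e$ is completed. Consequently, the fresh plays of $\sum_e\mu_e$ are exactly the plays through which $\gamma^{r0}$ recommends actions in $A_2\setminus F$, with the same weights.

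*Step 3: conversion into plans.* I convert each $\mu_e$ into a weighting that is $v$-safe against player 1 and $Y$-obedient at all his actions. Each fresh play will keep its weight, its profile, and the set of players acting after player 2.

Consider first the plays in which player 1 acts at an information set $H$ not in $e$. By perfect recall, he follows $\sigma_1$ from $H$ on. If $H$ is reached under $(s_e,\sigma_2)$, the conditional distribution of its nodes is $\psi(\cdot\mid H)$. By (3), mapping these plays to their complete plans gives a weighting $\gamma'$ that is $Y$-obedient at all actions of player 1. If $e$ has no labelled move, this accounts for all of $\mu_e$, and $\gamma'$ is the required weighting.

Otherwise $e$ has a move labelled by some $\bar a_1$. Let $\mu''$ be the rest of $\mu_e$, which consists of the plays using that move. It includes all fresh plays, and in those player 2 acts last. There are two cases.

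- Suppose that $\sum\mu''(u_1-v)\ge0$. Map each play of $\mu''$ to the complete plan with the same profile and player 1 first. By (5), this weighting is $Y$-obedient at $\bar a_1$. Add $\gamma'$. The sum has the same payoffs as $\mu_e$, so it is safe.
- Suppose that $\sum\mu''(u_1-v)<0$. Discard $\gamma'$. Take all the plays of $\mu''$ with $u_1>v$, and a common fraction of the weight of the others, chosen so that the weighted sum of $u_1-v$ over the part taken is zero. Map this part to complete plans with player 1 first. It is obedient at $\bar a_1$ by (5). Map the remainder, on which $u_1\le v$, to plans listing only player 2. The result is safe.

Now sum over $e$. The sum is safe and obedient at all actions of player 1. By Step 2, it recommends the same actions in $A_2\setminus F$ as $\gamma^{r0}$, with the same sums in (2). Since $B_1^{r0}\subseteq A_1^\circ$, it follows that $C_2^{r0}\setminus F\subseteq\Phi_2^v(F,Y)$. ∎

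### B.3 Sufficiency

One construction serves for both theorems. Let $\alpha\in\mathrm{ICE}(B')$ and put $B^\alpha=B'\cup\operatorname{supp}\alpha$. Let $\gamma^\alpha$ be a $B^\alpha$-obedient distribution of complete plans inducing $\alpha$.

A *block* is a triple $(k,\gamma,B)$, where $k=(k_0,k_1,\dots,k_n)$ is a vector of nonnegative integers, $\gamma$ is a weighting, and every $B_i$ is nonempty. The entries of $k$ will be messages, with index 0 standing for Nature. The *cost* of the block is $|k|=\sum_jk_j$. A vector $k$ is *near* if $k_0=0$ and at most one other entry is nonzero. Otherwise it is *far*.

A *scheme* is a finite list of blocks with even entries that contains the *base block* $(0,\gamma^\alpha,B^\alpha)$. Each block $(k,\gamma,B)$ in it must satisfy the following.

- **(S1)** If $\gamma$ recommends $a_i$, then either $\gamma$ is $B$-obedient at $a_i$, or $a_i$ is recommended by a block of lower cost with the same $k_i$.
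- **(S2)** Every $a_i\in B_i$ is recommended by some block with the same $k_i$.
- **(S3)** Unless it is the base block, it is of one of two kinds.
  - *Hidden:* $k$ is far, and for each incomplete plan in the support, $k_j>0$ for some unlisted $j\in I\cup\{0\}$.
  - *Exposed:* $n=2$, $k$ is near with $k_i>0$, and $\gamma$ is $u_i(\alpha)$-safe against $i$.

**Lemma 2.** *If a scheme exists, $\alpha$ is sequentially implementable. If all its blocks have $k_0=0$, then $\alpha$ is KW-implementable.*

*Proof.* Let $K$ be an integer exceeding the cost of every block in the scheme. I describe the mechanism, the equilibrium, and trembles indexed by $\epsilon\to0$. At each information set, the equilibrium move receives the probability left over by the trembles.

*Messages.* Nature and the players privately send messages in $\{0,\dots,K-1\}$ to a mediator, whose own moves are chance moves. In equilibrium all send 0. Message $x>0$ has tremble $\epsilon^x$. If all blocks have $k_0=0$, Nature's message is fixed at 0, and the mechanism has no null chance moves.

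For each near message vector $k$ with some $k_i>0$, add a *default block* $(k,\gamma^\alpha,B)$. Here $B$ is $B^\alpha$ with its $i$-th component replaced by $A_i\cap\operatorname{supp}\alpha$. Conditions (S1) and (S2) still hold. For $i$, obedience does not depend on $B_i$, and the block itself recommends all of $B_i$. For the other players, use the base block and its property (S2).

*Calls.* The mediator calls on a player to act in one of two ways. In an *open call* he sees the entire history. In a *covert call* he sees only a recommended action, and he remembers his own message. In equilibrium all recommendations are obeyed. Each act of disobedience has tremble $\epsilon^K$.

*Protocols.* The protocol for a plan $\pi=(a,s)$ with threats $B$ begins with open calls to the unlisted players, in numerical order. If one of them departs from $a$, all remaining players are called openly. Otherwise the listed players are called covertly in the order $s$, with recommendations $a$. After the first disobedience, the remaining players are recommended a profile attaining the minimum in (1), regardless of further disobedience.

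Choose pure actions at open calls by backward induction, given that recommendations are obeyed. Let $d(\pi)$ be the number of null moves needed for all unlisted players to follow $a$. If $d(\pi)>0$, give each null move at an open call of this protocol the tremble $\epsilon^{1/d(\pi)}$. The covert phase then begins with probability asymptotic to $\epsilon$. All other null moves at open calls have tremble $\epsilon$.

*The mediator's choice.* Fix a small $\delta>0$. For each hidden or exposed block $(k,\gamma,B)$ and each $\pi$ in its support, proceed as follows.

- If $\pi$ is complete, or if the block is hidden and $d(\pi)=0$, run the protocol with probability $\delta\gamma(\pi)$ after messages $k$.
- If the block is hidden and $d(\pi)>0$, choose an unlisted $j$ with $k_j>0$. Run the protocol with probability $\delta\gamma(\pi)$ after the vector obtained by lowering $k_j$ by one. This vector is still far, since $k_j\ge2$.
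- If the block is exposed and $\pi$ is incomplete, use a shortcut, as defined below.

Take $\delta$ small enough that positive probability remains after every message vector. With that probability, after a far vector the mediator calls everyone openly, and play follows backward induction. After a near vector she draws a plan from $\gamma^\alpha$ and runs it with the threats of the base or default block.

*Shortcuts.* If there are exposed blocks, each player $i$ has additional moves at the message stage. A shortcut with profile $a$ performs $a_i$ at once. If the other messages are 0, player $j$ is then covertly recommended $a_j$. If $j$ also took a shortcut, the game ends. Otherwise $j$ is called openly and chooses a best response.

Each incomplete plan $\pi$ in the support of an exposed block with $k_i>0$ gives $i$ a shortcut with the profile of $\pi$. Its tremble is $\delta\gamma(\pi)\epsilon^{k_i}$. In addition, each $a_i$ has a *spare* shortcut, in which $a_j$ minimizes $u_i(a_i,\cdot)$ over $B_j^\alpha$. Its tremble is $\epsilon^K$. Thus all actions are available whenever one is, and the game is a mechanism.

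Let beliefs be the limit generated by these trembles. They are consistent by construction. Choices at open calls are optimal by backward induction, so two kinds of information sets remain.

*Covert calls.* Call a node of a covert call *regular* if it follows no disobedience and no spare shortcut. Each block $(k,\gamma,B)$, each plan $\pi$ in its support, and each listed player $i$ give one regular node. At this node $i$ has sent $k_i$ and is recommended his action in $\pi$. In every case of the construction, the node has probability

$$
(c+o(1))\,\gamma(\pi)\,\epsilon^{|k|},\tag{6}
$$

where $c>0$ depends only on the block. It is $\delta$ for hidden and exposed blocks, and the remaining probability for base and default blocks. All other nodes of covert calls have probability $O(\epsilon^K)$.

Consider the information set at which $i$ has sent $x$ and is recommended $a_i$. By (S2), it contains a regular node. By (6), beliefs are concentrated on the cheapest blocks that have $k_i=x$ and recommend $a_i$. Within each of them, beliefs are proportional to $\gamma$. By (S1), each of these blocks is obedient at $a_i$. The gain from obeying at a regular node is exactly (1), so obeying is optimal.

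*Messages.* At the message stage, $i$ is sure that all other messages are 0. Any message of his produces a near vector, and we have just seen that he then does best by obeying. He receives $u_i(\alpha)$, plus $\delta\sum_{\pi\text{ complete}}\gamma(\pi)(u_i(a)-u_i(\alpha))$ for each exposed block at that vector. By safety, this is at most $u_i(\alpha)$.

Safety also bounds the payoff from a non-spare shortcut by $u_i(\alpha)$. A spare shortcut yields $\min_{a_j\in B_j^\alpha}u_i(a_i,a_j)$. This is at most $u_i(\alpha)$ too, because $\gamma^\alpha$ is $B^\alpha$-obedient and $\operatorname{supp}\alpha\subseteq B^\alpha$.

Hence sending 0 is optimal. At the zero vector only the base block is run, so the outcome is $\alpha$. ∎

**Proof of sufficiency in Theorem 1.** Let $\alpha\in\mathrm{ICE}(A^*)$. Let $F_0\subseteq\dots\subseteq F_M=A^*$ be the layers defining $\Lambda(A^*)$. For $1\le\ell\le M$, choose $\eta^\ell$ that recommends exactly $F_\ell$ and is $A^*$-obedient outside $F_{\ell-1}$. The base block and the hidden blocks $((2\ell,0,\dots,0),\eta^\ell,A^*)$ form a scheme. So $\alpha$ is sequentially implementable. Together with necessity, this also gives $\mathrm{ICE}(A^*)=Q(A^*)$.

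Now let $n\ge3$. Besides the base block, take a block $\beta(i,x,\ell)$ for each player $i$, each $x\in\{0,4,4^2,\dots,4^{2M}\}$ and each $1\le\ell\le M$. It has threats $A^*$, $k_0=0$ and $k_i=x$.

- If $x>0$, every other player sends $4^\ell$, and the weighting is $\eta^\ell$.
- If $x=0$, every other player sends $4^{M+\ell}$, and the weighting is $\eta^\ell$ restricted to the plans that list $i$.

These blocks are hidden. Condition (S2) holds because $\beta(j,k_j,M)$ recommends all of $A_j^*$. Condition (S1) holds for $i$ in $\beta(i,x,\ell)$, because his actions in $F_{\ell-1}$ are recommended by the cheaper block $\beta(i,x,\ell-1)$.

Consider $j\ne i$, and write his message as $4^e$. If $x>0$, only his actions in $F_{\ell-1}$ need attention, and $\beta(j,4^e,\ell-1)$ recommends them. If $x=0$, then $\beta(j,4^e,M)$ recommends all of $A_j^*$. In either new block, the messages of $j$'s opponents sum to at most $(n-1)4^{e-1}$. In the original block they sum to at least $(n-2)4^e$, which is larger since $n\ge3$. So (S1) holds, and Lemma 2 shows that $\alpha$ is KW-implementable. ∎

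**Proof of sufficiency in Theorem 2.** Let $\alpha$ satisfy the condition of the theorem, and put $N=2M$. In the largest self-supporting array of size $N$, choose $\eta^{rc}$ that recommends exactly $C^{rc}$ and is $B^{rc}$-obedient outside $F^{rc}$. Every cell contains the best responses of both players, so each $B_i^{rc}$ is nonempty.

For $1\le r,c\le N+M$, write $\bar r=\min(r,N)$ and $\bar c=\min(c,N)$. Take the hidden block

$$\big((0,2r,2c),\ \eta^{\bar r\bar c},\ B^{\bar r\bar c}\big).$$

The definitions of $F^{rc}$ and $B^{rc}$ give (S1) and (S2) for these blocks.

Next let $v=u_i(\alpha)$ and $Y=Y_j(v)$, and suppose that $Y$ is nonempty. Let $F_0\subseteq\dots\subseteq F_M=Y$ be the layers defining $\Lambda_j^v(Y)$. Choose $\eta_j^\ell$ that is $v$-safe against $i$, is $(A_i^\circ\cup Y)$-obedient outside $F_{\ell-1}$, and recommends exactly $F_\ell$ to $j$. Add an exposed block with this weighting, threats $A_i^\circ\cup Y$, and messages $k_i=2(N+\ell)$ and $k_0=k_j=0$. Do this for $1\le\ell\le M$ and for both choices of $j$.

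In such a block, (S1) holds for $i$ because all his obedience constraints hold. It holds for $j$ by the preceding exposed block. Condition (S2) holds for $i$ because a hidden block with the same $k_i$ uses $\eta^{NN}$, which recommends $A^\circ$ by Proposition 2. It holds for $j$, here and in the base block, because the last exposed block recommends $Y$ and the base block recommends $\operatorname{supp}\alpha$.

These blocks and the base block form a scheme with $k_0=0$ throughout, so Lemma 2 applies. ∎

### B.4 Computation

**Proof of Theorem 3.**

*Step 1: linear programs.* Weightings can be represented by flows. A *position* records, for each player, either that he has not acted, or his action and whether it was recommended. There are $\prod_i(2|A_i|+1)\le|A|^3$ positions. An arc adds one recommended action. Plans correspond to paths with at least one arc, from a position without recommended actions to a position where all have acted.

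The graph is acyclic. So every nonnegative flow that is conserved at intermediate positions decomposes into a weighting, and every weighting gives such a flow.

Inequality (2) is linear in the flow. The term $u_i(a)$, and whether $a_i$ was recommended, can be read from the final position. The minimum in (1) depends only on $a_i'$ and the arc that recommends $a_i$, and is found by scanning the payoff table. If it is infinite for a constraint being imposed, delete that arc.

Membership of an action in $\Phi(F,B)$ is thus a feasibility problem of polynomial size, in which the flow recommending it is required to be at least 1. Testing $\alpha\in\mathrm{ICE}(B)$ and optimizing over $Q(B)$ are similar, with a unit flow from the empty position. For $n=2$ there are only $4|A|$ plans, and safety adds linear constraints.

The sets $A^*$ and $Y_j(v)$ each require $O(M^2)$ evaluations of their operators. By Proposition 2, $A^\circ$ is found by starting with the full array of size $2M$ and repeatedly replacing each cell by $\Phi(F^{rc},B^{rc})$. At most $4M^3$ rounds change the array. Theorems 1 and 2 now give part 1, and give part 2 in the cases covered by Theorem 1.

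*Step 2: the polytope for two players.* It remains to treat KW-implementation with $n=2$. For $v=(v_1,v_2)$, let $B(v)=[Y_1(v_2)\cup Y_2(v_1)]\cap A^\circ$. Start with $v_i^0=\max_au_i(a)$, and let $v_i^{t+1}$ be the maximum of $u_i$ on $Q(B(v^t))$.

By (4) and induction, each of these polytopes contains all KW-implementable outcomes. In particular it contains the Nash equilibrium outcomes of the simultaneous game, so it is nonempty. By monotonicity, the vectors $v^t$ and the sets $B(v^t)$ decrease. Within $M+2$ steps they reach $\bar v$ and $\bar B=B(\bar v)$, where $\bar v_i$ is the maximum of $u_i$ on $Q(\bar B)$. Each $v^t$ with $t\geq1$ solves linear programs whose coefficients come from the payoff table, so the computation takes polynomial time.

Let $\alpha$ be in the relative interior of $Q(\bar B)$. Put $v=u_1(\alpha)$ and $Y=Y_2(\bar v_1)$. By Theorem 2 and symmetry, it suffices to prove that $Y\subseteq Y_2(v)$. This is immediate if $v=\bar v_1$.

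Otherwise $u_1$ is not constant on $Q(\bar B)$, so some $\alpha'\in Q(\bar B)$ has $u_1(\alpha')<v$. Let $\gamma'$ be a $\bar B$-obedient distribution of complete plans inducing $\alpha'$. It is also $(A_1^\circ\cup Y)$-obedient.

Take the weighting that justifies layer $F_\ell$ of $\Lambda_2^{\bar v_1}(Y)$. Turn each of its incomplete plans with $u_1(a)>v$ into the complete plan with player 1 first. This leaves the gains of player 2 unchanged. The new gains of player 1 are positive, because $\alpha\in Q(\bar B)$ and $\bar B_2\subseteq Y$ imply $v\ge\max_{a_1}\min_{a_2\in Y}u_1(a_1,a_2)$.

Now add a large multiple of $\gamma'$. The result is $v$-safe against player 1, is obedient outside $F_{\ell-1}$, and recommends every action in $F_\ell$. By induction, $Y\subseteq\Lambda_2^v(Y)$, and so $Y\subseteq Y_2(v)$.

This proves part 2. Part 3 follows, because the supremum of a linear function over the implementable set equals its maximum over the polytope of part 2. ∎
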